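\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cube}{\{0,1\}^n}
\newcommand{\NN}{\operatorname{NN}}
\newcommand{\BNN}{\operatorname{BNN}}
\newcommand{\Cover}{\mathsf C}
\newcommand{\e}{\mathrm e}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Short Proofs for Nearest-Neighbour Representations\\
of Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the principal theorems in Anthony's paper on
counting and covering in nearest-neighbour representations. For real
prototypes, a linearisation gives the almost-all lower bound without
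polynomial sign patterns or perturbations.

For Boolean prototypes, we use one observation: a set represents a function
exactly when the distance to the set agrees at the two ends of every edge on
which the function changes. This gives the covering formula for symmetric
threshold functions in a few lines. It also leads to a self-contained proof
of the two-point limit for a uniformly random function.

The greatest saving is for symmetric functions. We prove the weighted
vertex-cover approximation with error $O(2^n/n)$, removing a logarithmic
factor and answering a question of Anthony. The typical proportion $11/20$
then follows by averaging a single recursion.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

A Boolean function $f$ can be specified by a few labelled points, called
prototypes, with the rule that each input copies the label of the prototype
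nearest to it. The fewest prototypes that specify $f$ in this way is $\NN(f)$
if they are drawn from $\mathbb R^n$, and $\BNN(f)$ if they are drawn from
$\cube$.

Hajnal, Liu, and Tur\'an \cite{HLT22} began the study of these measures.
Kilic, Sima, and Bruck \cite{KSB23} treated real prototypes for symmetric
functions, and DiCicco, Podolskii, and Reichman \cite{DPR25} related both
measures to circuits. Anthony \cite{A26} recently proved five principal
theorems about them, numbered 3.5, 5.1, 7.1, 8.3, and 8.5 in his paper. None
is singled out there as the main one, so we give a simpler proof of each, at
full strength. No result of \cite{A26} is used in these proofs. We do not
revisit his monotone extensions or his lower bound on VC dimension.

The first theorem says that almost every function needs more than
$2^{n-1}/n^2$ real prototypes, however many neighbours vote. The proof in
\cite{A26} removes ties by perturbation and applies Warren's theorem to
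quadratic polynomials. With one extra parameter per prototype, the
comparisons become linear and both steps can be dropped.

The other four concern Boolean prototypes, and rest in \cite{A26} on three
separate necessary conditions. We use one condition, which is also
sufficient: the distance to the prototype set must not change across an edge
on which $f$ changes. It therefore proves the lower bounds and verifies the
constructions. Its first consequence is the exact formula for symmetric
threshold functions in terms of covering designs.

For a uniformly random function, $\BNN/2^n$ is close to $1$ with limiting
probability $(1-\e^{-1/2})^2$, and is otherwise close to $1/2$. Anthony's
proof uses Sapozhenko's theorem on site percolation, an entropy count, and
joint factorial moments of all orders. We keep his outline, but replace these
inputs by a union bound along one path, the distance condition, and a
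one-step recurrence.

The longest arguments in \cite{A26} show that the Boolean complexity of a
symmetric function is within $O(2^n\log n/n)$ of the value of a weighted
vertex-cover problem, and that it is typically $(11/20+o(1))2^n$. The
distance condition lets us check a construction only on the layers where $f$
changes. This eliminates the analysis of runs, candidate sets, and tail
layers, and the error improves to the optimal order $2^n/n$. For the limit,
we average the recursion defining a greedy cover and solve one linear
equation. No infinite model, truncation, or bound on component sizes is
needed.

Section~\ref{sec:definitions} fixes notation, and Section~\ref{sec:counting}
deals with real prototypes. The distance condition is proved in
Section~\ref{sec:structure} and applied in
Sections~\ref{sec:thresholds}--\ref{sec:symmetric}, which are independent of
one another. Section~\ref{sec:open} records two questions.

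\section{Definitions and notation}
\label{sec:definitions}

We use the conventions of \cite{HLT22,A26}. A finite non-empty set of
prototypes in $\mathbb R^d$, each labelled $0$ or $1$, is a
\emph{nearest-neighbour representation} of $f:X\to\{0,1\}$, where
$X\subseteq\mathbb R^d$, if every prototype nearest to a point $x\in X$ has
label $f(x)$. This is the case $k=1$ of a \emph{$k$-nearest-neighbour
representation}. For $k\geq2$, the $k$ prototypes nearest to $x$ must be
strictly nearer than the others, and $f(x)=1$ exactly when at least half of
them have label $1$. The quantities $\NN$ and $\BNN$ refer to $k=1$ and
$X=\cube$.

On the cube, squared Euclidean distance is Hamming distance $d_H$, and a
prototype $p$ must have label $f(p)$. We therefore say that a non-empty set
$S\subseteq\cube$ \emph{represents} $f$ if $f(p)=f(x)$ whenever $p$ is a
point of $S$ nearest to $x$. Then $\BNN(f)$ is the least size of such a set.
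Put
\[
 d_S(x)=\min_{p\in S}d_H(x,p).
\]

An edge $xy$ of the cube is \emph{bichromatic} if $f(x)\ne f(y)$. We write
$|x|$ for Hamming weight and identify points with subsets of
$[n]=\{1,\ldots,n\}$. \emph{Layer} $i$ is the set of points of weight $i$;
their \emph{upper} and \emph{lower} neighbours are those in layers $i+1$ and
$i-1$. For $i\in[n]$, layers $i-1$ and $i$ induce a connected graph: two
$i$-sets differing by one exchange have a common lower neighbour, and every
$(i-1)$-set has an upper neighbour.

\section{Counting bounds}
\label{sec:counting}

We use the following standard case of the Sauer--Shelah lemma; see
\cite[Chapter~3]{AB99}. If $N\geq s$, then a list of at most $N$ strict
homogeneous linear inequalities in $s$ real variables has at most
$(\e N/s)^s$ patterns of truth values.

As in \cite{A26}, we count the outcomes of all distance comparisons at once.
The linearisation is the familiar lifting of Voronoi diagrams, which also
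underlies the min-plus description in \cite{DPR25}.

\begin{lemma}\label{lem:growth}
Let $m\geq2$, and let $X\subseteq\mathbb R^d$ have $\ell\geq d+1$ points. The
number of functions on $X$ having, for some $k$, a $k$-nearest-neighbour
representation with at most $m$ prototypes is at most
\[
 \left(\frac{\e\ell m}{d+1}\right)^{(d+1)m}.
\]
\end{lemma}

\begin{proof}
For a prototype $p_i$, put $w_i=(\lVert p_i\rVert^2,-2p_i)$, so that
$\lVert x-p_i\rVert^2-\lVert x\rVert^2=w_i\cdot(1,x)$. If there are fewer
than $m$ prototypes, add arbitrarily labelled vectors $(K,0,\ldots,0)$ with
$K$ large. At each $x$, rank the indices by increasing $w_i\cdot(1,x)$,
breaking ties in favour of the smaller index. By our conventions, $f(x)$ is
the vote of the first $k$ indices.

The rankings are determined by the inequalities $(w_i-w_j)\cdot(1,x)>0$, for
$x\in X$ and $i<j$. There are at most $N=\ell m^2/2$ of them, in
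$s=(d+1)m\leq N$ variables. The labels and $k$ can be chosen in at most
$m2^m\leq2^s$ ways, so there are at most $(2\e N/s)^s$ functions.
\end{proof}

The exponent is $(d+1)m$, against $dm$ in \cite[Lemma~3.2]{A26}, but nothing
is lost in either application.

\begin{corollary}
For $d,m\geq2$, these rules have VC dimension at most $2dm\log_2(4\e m^2)$.
\end{corollary}

\begin{proof}
Suppose that $\ell\geq d+1$ points are shattered, and put $z=\ell/((d+1)m)$.
Then $2^z\leq\e m^2z\leq4\e m^2\,2^{z/4}$, so
$z\leq\frac43\log_2(4\e m^2)$. Finally, $\frac43(d+1)\leq2d$.
\end{proof}

\begin{theorem}[{Almost-all lower bound; \cite[Theorem~3.5]{A26}}]
For large $n$, the proportion of Boolean functions on $\cube$ having, for
some $k$, a $k$-nearest-neighbour representation with at most $2^{n-1}/n^2$
real prototypes is at most $2^{-2^n/n^2}$.
\end{theorem}

\begin{proof}
Take $d=n$, $\ell=2^n$, and $m=\lfloor2^{n-1}/n^2\rfloor$ in
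Lemma~\ref{lem:growth}. Since $\e2^nm/(n+1)\leq2^{2n-2}$, the binary
logarithm of the count is at most $(n+1)m(2n-2)\leq2^n-2^n/n^2$.
\end{proof}

\section{A structural criterion}
\label{sec:structure}

From now on, prototypes are Boolean and $k=1$.

\begin{lemma}[Distance criterion]\label{lem:criterion}
A non-empty set $S\subseteq\cube$ represents $f$ if and only if
$d_S(x)=d_S(y)$ for every bichromatic edge $xy$.
\end{lemma}

\begin{proof}
Across an edge, $d_S$ changes by at most one. Suppose that $S$ represents $f$
and that $xy$ is an edge with $d_S(x)=d_S(y)+1$. A prototype $p$ nearest to
$y$ is then also nearest to $x$, so $f(x)=f(p)=f(y)$.

Conversely, suppose that the condition holds, and let $p$ be a prototype
nearest to $x$. Along a shortest path from $x$ to $p$, the value of $d_S$
falls at every step. No edge of the path is bichromatic, so $f(x)=f(p)$.
\end{proof}

We shall combine the lemma with the obvious fact that
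\begin{equation}\label{eq:descent}
 \text{every $x\notin S$ has a neighbour $y$ with $d_S(y)=d_S(x)-1$.}
\end{equation}
In particular, a point all of whose edges are bichromatic belongs to every
representing set.

\begin{remark}
The necessity of the condition is close to several earlier arguments. The
case $d_S(x)=0$ is \cite[Proposition~4.1]{A26}; see also the shortest-path
argument of \cite{DPR25}, as stated in \cite[Lemma~4.2]{A26}, and the proof
of \cite[Theorem~4(c)]{HLT22}. Much of our saving comes from using the
converse. The lemma holds in any connected graph, where representing sets are
known as strict consistent subsets \cite{Manna24}.
\end{remark}

\section{Threshold functions and covering designs}
\label{sec:thresholds}

Let $TH_t^n$ be the indicator of $|x|\geq t$. Let $\Cover(n,b,t)$ be the
minimum size of a family of $b$-subsets of $[n]$ that has a superset of each
$t$-subset. The construction below is Anthony's.

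\begin{theorem}[{Exact covering formula; \cite[Theorem~5.1]{A26}}]
For $1\leq t\leq n$ and $r=\min\{t,n-t+1\}$,
\[
 \BNN(TH_t^n)=\Cover(n,2r-1,r)+1.
\]
\end{theorem}

\begin{proof}
Complementing all inputs and the output exchanges $TH_t^n$ and
$TH_{n-t+1}^n$, so assume that $t=r$. The bichromatic edges form a connected
graph on layers $t-1$ and $t$. Hence $S$ represents $TH_t^n$ exactly when
$d_S$ has a constant value $\delta$ on these two layers. The point $0^n$,
together with a family of $(2t-1)$-sets covering all $t$-sets, achieves this
with $\delta=t-1$.

Conversely, let $S$ be a representing set. A prototype nearest to a $t$-set
$x$ contains $x$, since otherwise a lower neighbour of $x$ would be at
distance $\delta-1$ from it. Thus the prototypes of weight $t+\delta$ cover
all $t$-sets. Likewise, a prototype nearest to a $(t-1)$-set is contained in
it, and has weight $t-1-\delta$. This is one further prototype, and it shows
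that $\delta\leq t-1$. The covering sets therefore have size at most $2t-1$.
Enlarging them to that size shows that there are at least $\Cover(n,2t-1,t)$
of them.
\end{proof}

\section{Uniformly random functions}
\label{sec:uniform}

\begin{theorem}[{Two-point limit; \cite[Theorem~7.1]{A26}}]
\label{thm:two-point}
Let $F$ be a uniformly random Boolean function on $\cube$, and put
$X_n=\BNN(F)/2^n$ and $p=(1-\e^{-1/2})^2$. For every $0<\varepsilon<1/2$,
\[
 \Pr\bigl(|X_n-\tfrac12|<\varepsilon\bigr)\to1-p,
 \qquad
 \Pr(1-\varepsilon<X_n\leq1)\to p.
\]
Moreover, $\mathbb EX_n\to(1+p)/2=1-\e^{-1/2}+\frac12\e^{-1}$.
\end{theorem}

Put $M=2^n$. Following \cite{A26}, split the cube into the two classes
\[
 V_a=\{x:F(x)+|x|\equiv a\pmod2\},\qquad a\in\{0,1\}.
\]
The points choose their classes independently and uniformly, and an edge is
bichromatic exactly when its ends lie in the same class. A \emph{component}
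of $V_a$ means one of the subgraph it induces. Call $x$ an \emph{$a$-centre}
if $x$ and all its neighbours lie in $V_a$, and a \emph{centre} if this holds
for some $a$. Anthony's insight is that $X_n$ is near $1$ when both classes
have a centre, and near $1/2$ otherwise.

Say that $x$ and $y$ are \emph{$a$-linked} if some component of $V_a$
contains a neighbour of each. Links are preserved when $V_a$ is enlarged, and
two $a$-linked points of $V_a$ lie in the same component. Local connection
arguments like the next one are common in percolation on the cube; compare
\cite[Section~4]{MSW21}.

\begin{lemma}\label{lem:link}
For $n\geq3$, two given points fail to be $a$-linked with probability at most
$\eta=(n+1)^4(15/16)^{n-3}$.
\end{lemma}

\begin{proof}
First let $d_H(u,v)\leq3$, allowing $u=v$, and fix a shortest path from $u$
to $v$. Translate it in each direction in which $u$ and $v$ agree. This gives
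at least $n-3$ disjoint paths, each with at most four vertices, from a
neighbour of $u$ to a neighbour of $v$. So $u$ and $v$ fail to be $a$-linked
with probability at most $(15/16)^{n-3}$.

Now take a shortest path $x_0,\ldots,x_h$ between the given points. At most
$(n+1)^2$ points are within distance one of it. With probability at least
$1-\eta$, all pairs of these points at distance at most three are $a$-linked.
In particular, each $x_i$ then has a neighbour $y_i\in V_a$. Since
$d_H(y_i,y_{i+1})\leq3$, all the $y_i$ lie in one component of $V_a$.
\end{proof}

\begin{lemma}\label{lem:giants}
With probability tending to one, there are components $C_0$ of $V_0$ and
$C_1$ of $V_1$, each of size $M/2+O(M/n^2)$, whose union contains every
centre and omits at most $M/n^2$ points.
\end{lemma}

\begin{proof}
Let $R_a$ be the set of points $y$ such that some neighbour of $0^n$ is not
$a$-linked to $y$. Then $\Pr(y\in R_a)\leq n\eta$. The same bound holds given
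that $y$ is an $a$-centre, since this conditioning amounts to moving $y$ and
its neighbours into $V_a$. Hence $\mathbb E|R_a|\leq n\eta M$, and the
expected number of $a$-centres in $R_a$ is at most
$M2^{-n-1}n\eta=n\eta/2$.

As $\eta$ is exponentially small, Markov's inequality shows that, with
probability tending to one, $|R_0|+|R_1|\leq M/n^2$ and neither $R_a$
contains an $a$-centre. Also with probability tending to one, $0^n$ has a
neighbour $u_a$ in each class $V_a$, and $|V_a|$ is within $M/n^2$ of $M/2$,
by Chebyshev's inequality. Take for $C_a$ the component of $u_a$. It contains
$V_a\setminus R_a$, which gives all the assertions.
\end{proof}

The next lemma also follows from Poisson approximation \cite{AGG89}. We give
a direct proof, separating near and far events in the manner of Boppana and
Spencer \cite{BS89}.

\begin{lemma}\label{lem:centres}
The probability that both classes have a centre tends to $p$.
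\end{lemma}

\begin{proof}
List the points as $x_1,\ldots,x_M$. We treat two cases together: $E_j$ is
the event that $x_j$ is a $0$-centre, with probability $q=1/(2M)$, or the
event that it is a centre, with probability $q=1/M$. Two distinct balls of
radius one cover at least $2n$ points, so $\Pr(E_i\cap E_j)\leq4/M^2$ for
$i\ne j$.

Let $B_j$ be the event that no $E_i$ with $i<j$ occurs. Define $B_j'$ in the
same way, but ignoring the at most $n^2$ indices with $d_H(x_i,x_j)\leq2$.
Then $B_j'$ is independent of $E_j$, and
\[
 \Pr(E_j\cap B_j)=q\Pr(B_j')+O(n^2/M^2)=q\Pr(B_j)+O(n^2/M^2).
\]
Thus $\Pr(B_{j+1})=(1-q)\Pr(B_j)+O(n^2/M^2)$, and so
$\Pr(B_{M+1})=(1-q)^M+O(n^2/M)$. The limits in the two cases are $\e^{-1/2}$
and $\e^{-1}$. By symmetry and inclusion--exclusion, the required probability
tends to $1-2\e^{-1/2}+\e^{-1}=p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two-point}]
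Assume the conclusion of Lemma~\ref{lem:giants}, with $n$ large, and let $S$
represent $F$. By Lemma~\ref{lem:criterion}, $d_S$ has a constant value
$\delta_a$ on $C_a$. Say $\delta_0\leq\delta_1$. If $\delta_0>0$, then by
\eqref{eq:descent} every point of $C_0$ has a neighbour outside
$C_0\cup C_1$. This gives $|C_0|\leq M/n$, which is false. So $S$ contains
one of the two components.

If both classes have a centre, then $S$ contains both components, because all
edges at a centre are bichromatic and so $\delta_0=\delta_1=0$. If $V_a$ has
no centre, then the distance to $V_{1-a}$ is $1$ throughout $V_a$ and $0$
throughout $V_{1-a}$, so $V_{1-a}$ represents $F$. Hence $X_n=1-O(n^{-2})$ in
the first case, and $X_n=\frac12+O(n^{-2})$ in the second.
Lemma~\ref{lem:centres} gives the two probabilities, and the expectation
follows because $0\leq X_n\leq1$.
\end{proof}

\section{Symmetric functions: approximation and limiting complexity}
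\label{sec:symmetric}

\subsection{The deterministic approximation}

We first recall the quantity $W_n(f)$ introduced in \cite{A26}. Let
$f(x)=\xi_{|x|}$. For $i\in[n]$, put $D_i=1$ if $\xi_{i-1}\ne\xi_i$ and
$D_i=0$ otherwise, and set $D_0=D_{n+1}=1$. An index $i\in[n]$ with $D_i=1$
is a \emph{transition}, and it \emph{touches} layers $i-1$ and $i$. Let
$\mathcal I$ be the set of transitions $i$ with $D_{i-1}=D_{i+1}=0$, so that
$\mathcal I\subseteq\{2,\ldots,n-1\}$. Let $\mathcal T$ be the set of all
other transitions, and $\mathcal H$ the set of layers they touch.

The graph $G_f$ has vertex set $\mathcal I$, with an edge between indices
that differ by two. Vertex $i$ has weight $t_i=\binom n{i-1}+\binom ni$.
Writing $\tau(G_f)$ for the minimum weight of a vertex cover, put
\[
 W_n(f)=\sum_{w\in\mathcal H}\binom nw+\tau(G_f).
\]

Call a layer \emph{free} if no transition touches it. A layer touched by a
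member of $\mathcal I$ is touched by no other transition. So the layers are
partitioned into $\mathcal H$, the pairs $\{i-1,i\}$ with $i\in\mathcal I$,
and the free layers.

The construction uses one auxiliary set, which does not depend on $f$. Its
existence follows from the work of Cooper, Ellis, and Kahng on asymmetric
covering codes \cite{CEK02}. We include their argument, which is brief for
radius one.

\begin{lemma}\label{lem:dominating}
For $n\geq1$, there is a set $A\subseteq\cube$ of size at most $52\cdot2^n/n$
containing an upper neighbour of every point except $1^n$, and a lower
neighbour of every point except $0^n$.
\end{lemma}

\begin{proof}
Say that a set \emph{serves} $x$ if it contains $x$ or an upper neighbour of
$x$. Let $a_n$ be the least density of a set serving all of $\cube$, with
$a_0=1$. For $1\leq m\leq n$, form $B\subseteq\{0,1\}^m$ by taking each point
independently with probability $\rho$, and let $U$ be the set of points it
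does not serve. A point with $z$ zeros lies in $U$ with probability at most
$(1-\rho)^z$, so $U$ has expected density at most $(1-\rho/2)^m$. If $B'$
serves $\{0,1\}^{n-m}$, then $(B\times\{0,1\}^{n-m})\cup(U\times B')$ serves
$\cube$. Therefore
\begin{equation}\label{eq:density}
 a_n\leq\rho+\e^{-\rho m/2}a_{n-m}.
\end{equation}
It follows by induction that $a_n\leq13/n$. This is trivial for $n\leq13$;
for larger $n$, take $m=\lfloor n/2\rfloor$ and $\rho=4/m$ to get
$a_n\leq9/n+26\e^{-2}/n<13/n$.

To an optimal serving set, add an upper neighbour of each of its members
other than $1^n$. Then add the antipodes of all points chosen so far. The
result is the required set $A$.
\end{proof}

\begin{theorem}[{Weighted vertex-cover approximation; cf.\ \cite[Theorem~8.3]{A26}}]
\label{thm:approximation}
For $n\geq1$, every symmetric Boolean function $f$ on $\cube$ satisfies
\[
 W_n(f)\leq\BNN(f)\leq W_n(f)+52\,\frac{2^n}n.
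\]
\end{theorem}

\begin{proof}
Two consecutive layers induce a connected graph. So, by
Lemma~\ref{lem:criterion}, a non-empty set $S$ represents $f$ if and only if,
for each transition $i$, the function $d_S$ has a constant value $\delta_i$
on layers $i-1$ and $i$.

For the lower bound, let $S$ represent $f$. A transition $i\in\mathcal T$
touches a layer $w$ with $D_w=D_{w+1}=1$. All edges at that layer are
bichromatic, so $\delta_i=0$. Next let $\{i,i+2\}$ be an edge of $G_f$. On
layers $i-1,\ldots,i+2$, the least value of $d_S$ is
$\min\{\delta_i,\delta_{i+2}\}$. It is attained in layer $i$ or $i+1$, so it
is zero by \eqref{eq:descent}. Thus $\{i\in\mathcal I:\delta_i=0\}$ is a
vertex cover. The layers it touches lie in $S$, as do those in $\mathcal H$,
and so $|S|\geq W_n(f)$.

For the upper bound, let $\mathcal K$ be a vertex cover of minimum weight,
and take $A$ from Lemma~\ref{lem:dominating}. Let $S$ consist of all layers
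touched by $\mathcal T\cup\mathcal K$, together with the points of $A$ in
free layers. Then $|S|\leq W_n(f)+|A|$. If $f$ is constant, then $S=A$
represents it. Otherwise we check each transition $i$.

If $i\in\mathcal T\cup\mathcal K$, then $d_S=0$ on layers $i-1$ and $i$. If
$i\in\mathcal I\setminus\mathcal K$, these layers contain no point of $S$.
Layer $i+1$ is either free or touched by a transition $i+2$, which then lies
in $\mathcal T\cup\mathcal K$ because $\mathcal K$ is a cover. In either case
$S$ contains the points of $A$ in layer $i+1$. The same holds for layer
$i-2$. Hence $d_S=1$ on layers $i-1$ and $i$, and $S$ represents $f$.
\end{proof}

\begin{remark}
The error in \cite{A26} is $O(2^n\log n/n)$. For that bound the induction is
unnecessary: take $m=n$ and $\rho=2\ln n/n$ in \eqref{eq:density}. Anthony
asks whether the logarithm can be removed, and exhibits functions with
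$\BNN(f)-W_n(f)\geq(\frac23-o(1))2^n/n$
\cite[Section~9 and Proposition~8.4]{A26}. The error in
Theorem~\ref{thm:approximation} is therefore of optimal order.
\end{remark}

\subsection{Random symmetric functions}

We treat every change probability at once. For a uniformly random symmetric
function, $D_1,\ldots,D_n$ are independent uniform bits, which is the case
$\theta=1/2$ below.

\begin{theorem}[{Typical complexity; cf.\ \cite[Theorem~8.5 and Corollary~8.10]{A26}}]
\label{thm:limit}
Let $0\leq\theta\leq1$, and let $F$ be a random symmetric function for which
$D_1,\ldots,D_n$ are independent with $\Pr(D_i=1)=\theta$. Put
\[
 c(\theta)=1-(1-\theta)^2-\frac{2\theta(1-\theta)^2}{1+\theta(1-\theta)}
 =\frac{\theta^2(\theta^2-5\theta+5)}{1+\theta-\theta^2}.
\]
Then, uniformly in $\theta$,
\[
 \mathbb E\left(\frac{\BNN(F)}{2^n}-c(\theta)\right)^2=O(n^{-1/2}).
\]
In particular, $\BNN(F)/2^n$ tends to $c(\theta)$ in probability and in mean.
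For $\theta=1/2$ the limit is $11/20$ and, with probability tending to one,
\[
 \frac{\BNN(F)}{\NN(F)}\geq\left(\frac{11}{10}-o(1)\right)\frac{2^n}n.
\]
\end{theorem}

Put $b_i=2^{-n}\binom ni$, with $b_i=0$ outside $0\leq i\leq n$, and let
$\beta=\max_ib_i=O(n^{-1/2})$. For a sequence $(Y_i)$, write
\[
 \av{Y_i}=\sum_{i=2}^{n-1}b_iY_i.
\]
Then $\av1=1-O(\beta)$. Since $(b_i)$ is unimodal,
\begin{equation}\label{eq:variation}
 \sum_i|b_i-b_{i-1}|=2\beta.
\end{equation}
Consequently, shifting a $[0,1]$-valued sequence by one or two places changes
its average by $O(\beta)$.

We scan $\mathcal I$ from left to right, leaving a vertex out of the cover
whenever possible. That is, put $\gamma_i=0$ for $i\notin\mathcal I$, and
$\gamma_i=1-\gamma_{i-2}$ for $i\in\mathcal I$. The vertices with
$\gamma_i=0$ form the alternating cover used in \cite{A26}. A matching shows
that it is nearly optimal for every $f$.

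\begin{lemma}\label{lem:greedy}
Uniformly over symmetric $f$,
\[
 2^{-n}W_n(f)=1-\av{(1-D_i)(1-D_{i+1})}-2\av{\gamma_i}+O(\beta).
\]
\end{lemma}

\begin{proof}
The set $\mathcal K=\{i\in\mathcal I:\gamma_i=0\}$ is a vertex cover, since
$\gamma_{i-2}\gamma_i=0$ for all $i$. If $i\in\mathcal K$, then
$\gamma_{i-2}=1$. So the pairs $\{i-2,i\}$ with $i\in\mathcal K$ are disjoint
edges of $G_f$, and every cover meets each of them. The weight of
$\mathcal K$ therefore exceeds $\tau(G_f)$ by at most $\sum_i|t_i-t_{i-2}|$,
which is $O(\beta2^n)$ by \eqref{eq:variation}.

The layers not touched by $\mathcal T\cup\mathcal K$ are the free layers and
the pairs $\{i-1,i\}$ with $\gamma_i=1$. As proportions of the cube, these
contribute $\av{(1-D_i)(1-D_{i+1})}+O(\beta)$ and $2\av{\gamma_i}+O(\beta)$,
respectively.
\end{proof}

\begin{lemma}\label{lem:average}
Let $D_1,\ldots,D_n$ be independent. For $2\leq i\leq n-1$, let $Y_i\in[0,1]$
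be a function of $D_1,\ldots,D_{i-1}$, and let $Z_i\in[0,1]$ be a function of
$D_i,D_{i+1}$ with mean $z$. Then
\[
 \mathbb E\bigl(\av{Y_iZ_i}-z\av{Y_i}\bigr)^2\leq3\beta.
\]
\end{lemma}

\begin{proof}
Put $U_i=Y_i(Z_i-z)$, so that $|U_i|\leq1$. If $j\geq i+2$, then $Z_j$ is
independent of $(U_i,Y_j)$, and $\mathbb EU_iU_j=0$. Hence
$\mathbb E\av{U_i}^2\leq\sum_{|i-j|\leq1}b_ib_j\leq3\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Write $X\approx X'$ if $X-X'$ has $L^2$ norm $O(\sqrt\beta)$, with an
absolute constant. Lemma~\ref{lem:average} with $Y_i=1$ gives
\[
 \av{(1-D_i)(1-D_{i+1})}\approx(1-\theta)^2,
 \qquad
 \av{1-D_i}\approx1-\theta.
\]
For $2\leq i\leq n-1$,
\begin{equation}\label{eq:recursion}
 \gamma_i=(1-D_{i-1}-\gamma_{i-2})\cdot D_i(1-D_{i+1}).
\end{equation}
Indeed, if $\gamma_{i-2}=0$, both sides are the indicator of
$i\in\mathcal I$. If $\gamma_{i-2}=1$, then $D_{i-1}=0$ and both sides
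vanish. The first factor in \eqref{eq:recursion} is $0$ or $1$, and is
determined by $D_1,\ldots,D_{i-1}$. Applying Lemma~\ref{lem:average} and then
shifting indices, we obtain
\[
 \av{\gamma_i}\approx\theta(1-\theta)\bigl(1-\theta-\av{\gamma_i}\bigr),
 \qquad\text{so}\qquad
 \av{\gamma_i}\approx\frac{\theta(1-\theta)^2}{1+\theta(1-\theta)}.
\]
Theorem~\ref{thm:approximation} and Lemma~\ref{lem:greedy} now give
$\BNN(F)/2^n\approx c(\theta)$. At $\theta=1/2$, the value is
\[
 1-\frac14-2\cdot\frac1{10}=\frac{11}{20}.
\]

For the comparison with real prototypes we use, as does \cite{A26}, the
theorem of Kilic, Sima, and Bruck \cite{KSB23} that every symmetric function
satisfies $\NN(f)\leq1+\sum_{i=1}^nD_i$. When $\theta=1/2$, this bound is
$(1/2+o(1))n$ with probability tending to one.
\end{proof}

\section{Open problems}
\label{sec:open}

\paragraph{Voting rules.}
Lemma~\ref{lem:criterion} concerns only $k=1$. Is there a comparable local
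description of Boolean $k$-nearest-neighbour representations? It might help
with the questions about $k\geq2$ raised in \cite{A26}.

\paragraph{Symmetric functions.}
Let $\Delta_n$ be the largest value of $\BNN(f)-W_n(f)$ for symmetric $f$ on
$\cube$. We now know that $n\Delta_n/2^n$ lies between $\frac23-o(1)$ and
$52$, and we have not tried to optimise the upper constant. Does this ratio
converge, and if so, to what?

\end{document}
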